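# Equal cylindric Schur functions and quantum products using Loewy's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNamara and van Willigenburg conjectured that two connected skew shapes have the same Schur function exactly when they are compositions of the same factors, up to rotating some factors. They also conjectured that the number of such shapes is a power of 2. We prove both statements for the periodic version of the problem, in which Jacobi–Trudi determinants are replaced by minors of a generic circulant matrix. As applications we determine all equalities between products of two Schubert classes in the quantum cohomology of a Grassmannian, and all equalities between cylindric Schur functions outside a finite set of shapes on each cylinder. For ordinary skew shapes we obtain a converse of the McNamara–van Willigenburg theorem when the outer factor is long.

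## 1. Introduction

The Jacobi–Trudi formula writes a skew Schur function $s_D$ as a minor of the triangular Toeplitz matrix $(h_{a-b})$. Different shapes can give the same function, for instance $D$ and its $180^\circ$ rotation $D^*$. Deciding when this happens is a basic open problem, and determinant identities have been the main tool for studying it.

Reiner, Shaw, and van Willigenburg [RSW] reduced the problem to connected shapes and found several families of equalities. McNamara and van Willigenburg [MW] unified these families by a composition $D\circ_WE$. Using the Hamel–Goulden formula [HG] and Sylvester's identity, they proved under a technical hypothesis that rotating either factor preserves the Schur function. They conjectured that iterating this explains every equality, and that the size of every equivalence class is a power of 2. The sufficiency direction is studied further in [Y, O]. Kim and Yoo [KY] used the Bazin identity to extend the Hamel–Goulden formula to entries that are not ribbons.

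Such formulas produce equalities, but they do not rule out others. The model for a complete answer is the following theorem on ribbons.

**Theorem 1.1** (Billera, Thomas, and van Willigenburg [BTW]). *Two ribbons have the same Schur function if and only if they can be written as $\alpha_1\circ\cdots\circ\alpha_r$ and $\alpha'_1\circ\cdots\circ\alpha'_r$ with $\alpha_i'\in\{\alpha_i,\alpha_i^*\}$.*

In this paper we give a complete answer, with no restriction on shapes, when the Toeplitz matrix is replaced by the generic circulant matrix $(y_{a-b})_{a,b\in\mathbb Z/n}$.

A minor $P_w$ of this matrix is indexed by a *periodic word* $w$, which records the two boundary paths of a shape on a cylinder. If $y_j=\sum_{i\equiv j}h_i$, the homogeneous components of $P_w$ are cylindric Schur functions up to sign [GK, P]. Composition is performed by substitutions $u\mapsto\phi(u)$ that we call *patterns*. A *copy* of a word or pattern is a translate of it or of its rotation. See Section 2 for the definitions.

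**Theorem 1.2.** *For periodic words $w$ and $w'$ of period $n$, the following are equivalent.*

1. *$P_{w'}$ is a scalar multiple of $P_w$.*
2. *$P_{w'}=\pm P_w$.*
3. *There are patterns $\phi_1,\dots,\phi_r$ ($r\ge0$) and a periodic word $u$, whose periods have product $n$, such that*
$$w=\phi_1\cdots\phi_r(u),\qquad w'=\phi'_1\cdots\phi'_r(u'),$$
*where each $\phi'_i$ is a copy of $\phi_i$ and $u'$ is a copy of $u$.*

*For fixed $w$, the number of such words $w'$ up to translation is a power of $2$.*

Let $0<k<n$. For partitions in the $k\times(n-k)$ rectangle, let $\sigma_\lambda$ be the Schubert class in $QH^*(\mathrm{Gr}(k,n))$, let $\lambda^\vee$ be the complementary partition, and let $s_{\lambda/d/\mu}$ be the cylindric Schur function of [P]. Each pair $(\lambda,\mu)$ has a periodic word $w(\lambda,\mu)$.

**Theorem 1.3.**

*(a) We have $\sigma_\lambda*\sigma_\mu=q^d\,\sigma_\nu*\sigma_\rho$ for some integer $d$ if and only if $w(\lambda,\mu)$ and $w(\nu,\rho)$ are related as in Theorem 1.2(3).*

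*(b) Suppose that $\lambda/d/\mu$ and $\nu/e/\rho$ both have $m\ge k(n-k)$ cells. Then $s_{\lambda/d/\mu}=s_{\nu/e/\rho}$ if and only if $w(\mu,\lambda^\vee)$ and $w(\rho,\nu^\vee)$ are related as in Theorem 1.2(3).*

Rajan [Ra] proved that a tensor product of nontrivial irreducible representations of a simple Lie algebra determines its factors. Part (a) is a counterpart at roots of unity, for two factors in type $A$. If $n$ is prime, the product determines its factors up to order and cyclic symmetry. Otherwise there can be more equalities. For example, in $QH^*(\mathrm{Gr}(6,12))$,
$$\sigma_{5311}*\sigma_{64331}=\sigma_{5332}*\sigma_{64211}.\tag{1.1}$$

We then return to the plane. A *planar* pattern $\phi$ and a connected skew shape $D$ give a connected skew shape $D\circ\phi$. This is our formulation of the composition of [MW] in terms of boundary words.

**Theorem 1.4.** *Let $\phi$ and $\psi$ be planar patterns of period $p$. Let $D$ and $D'$ be connected skew shapes, where $D$ has at least $4p$ diagonals. Then $s_{D\circ\phi}=s_{D'\circ\psi}$ if and only if, possibly after interchanging the marks of $\psi$ and reflecting $D'$,*
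$$s_D=s_{D'},\qquad \phi=\phi_1\cdots\phi_r,\qquad \psi=\phi'_1\cdots\phi'_r,$$
*where each $\phi_i$ is planar and $\phi'_i$ is a copy of $\phi_i$.*

We do not settle the planar conjecture in full. Remark 6.4 states what remains.

Our main tool is Loewy's theorem on matrices with equal principal minors, which applies to matrices without cuts. Matrices with cuts were studied by Al Ahmadieh [A] and classified by Chatterjee, Ghosh, Gurjar, and Raj [CGGR]. Their operations do not preserve cyclic symmetry, and matrices with equal principal minors need not have any cut in common. The main work here is to show that in our setting one can always use a common cut which is a group of roots of unity.

The paper is organized as follows. Section 2 contains the definitions. In Section 3 we recall Loewy's theorem and relate it to circulant minors. In Section 4 we study compositions and cuts. Theorems 1.2 and 1.3 are proved in Section 5, and Theorem 1.4 in Section 6.

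## 2. Definitions

We write $\bar S$ for the complement of a set $S$, and $P\doteq Q$ if $P$ is a nonzero scalar multiple of $Q$. The group of $n$th roots of unity is denoted by $U_n$.

A *site* is a pair $m=(i,\epsilon)\in\mathbb Z\times\{0,1\}$. We put
$$\operatorname{pos}(m)=i,\qquad m+j=(i+j,\epsilon),\qquad m^\dagger=(-i,1-\epsilon).$$
A *class modulo $n$* is a set $m+n\mathbb Z$, so there are $2n$ classes. We identify a set $S$ of sites with the pair $(F,G)$, where $F=\{i:(i,0)\in S\}$ and $G=\{i:(i,1)\in S\}$. The *rotation* of $S$ is
$$S^*=\{m:m^\dagger\notin S\}=(-\bar G,-\bar F).$$

**Definition 2.1.** A *periodic word* of period $n$ is a union $w=(F,G)$ of exactly $n$ classes modulo $n$. It is *primitive* if $n$ is its least period. For indeterminates $y_j$ with $j\in\mathbb Z/n$, let
$$P_w=\det(y_{a-b}),\qquad a\in\bar G\cap[0,n),\quad b\in F\cap[0,n).$$
We write $w\sim w'$ if $P_w\doteq P_{w'}$.

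Translation and rotation change $P_w$ only by a sign.

For a partition $\lambda$ in the $k\times(n-k)$ rectangle let $C_k(\lambda)=\{\lambda_i-i:1\le i\le k\}$. The word $w(\lambda,\mu)=(F,G)$ is defined by
$$F=C_k(\lambda)+n\mathbb Z,\qquad \bar G=-C_k(\mu)+n\mathbb Z.$$
Note that $w(\lambda,\mu)^*=w(\mu,\lambda)$.

**Definition 2.2.** A *pattern* of period $p$ is a triple $\phi=(B,\alpha,\beta)$. Here $B$ is a union of $p-1$ classes modulo $p$, and the *marks* $\alpha,\beta$ are sites in two different classes outside $B$. Let $\hat B$ be the union of $B$ and these two classes. For a set $u$ of sites, define
$$\phi(u)=B\cup\iota_\phi(u),\qquad\text{where}\quad \iota_\phi(j,0)=\alpha+pj,\quad\iota_\phi(j,1)=\beta+pj.$$
The *rotation* and the *product* of patterns are
$$\phi^*=(\hat B^*,\beta^\dagger,\alpha^\dagger),\qquad
\phi\psi=\big(\phi(B_\psi),\iota_\phi(\alpha_\psi),\iota_\phi(\beta_\psi)\big).$$

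The map $u\mapsto\phi(u)$ is a bijection from the periodic words of period $N$ to the periodic words $w$ of period $pN$ with $B\subseteq w\subseteq\hat B$. We have
$$\phi(u)^*=\phi^*(u^*),\qquad(\phi\psi)(u)=\phi(\psi(u)).$$
Since $\gcd(p-1,p)=1$, the least period of $B$ is $p$.

**Example 2.3.** Let $p=3$, let $B$ consist of the classes of $(1,0)$ and $(2,1)$, and take the marks $(0,0)$ and $(0,1)$. Let $u=w(\emptyset,(1))$ with $(k,n)=(2,4)$. Then $\phi(u)=w(5311,64331)$ and $\phi(u^*)=w(5332,64211)$. This is the source of (1.1).

## 3. Loewy's theorem

In this section we recall Loewy's theorem and put circulant minors in a form to which it applies.

Let $R$ be a finite set. Let $\mathcal L$ be an $|R|$-dimensional space of pairs $(f,g)$ of functions $R\to\mathbb C$. For indeterminates $t=(t_i)_{i\in R}$, let $P_{\mathcal L}(t)$ be the determinant of the map $(f,g)\mapsto g-tf$. It is defined up to a scalar and has degree at most one in each variable.

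Suppose that $P=P_{\mathcal L}\ne0$. Define the matrix $K$ over $\mathbb C(t)$ by $f=K(g-tf)$ for all $(f,g)\in\mathcal L$. Then
$$P(t+s)=P(t)\det(1-\operatorname{diag}(s)K),\qquad K(t+s)=K(1-\operatorname{diag}(s)K)^{-1}.$$
Thus $P$ determines the principal minors of $K$. Writing $\partial_i=\partial/\partial t_i$, we also get
$$\partial_lK_{ij}=K_{il}K_{lj},\qquad \partial_i\partial_j\log P=-K_{ij}K_{ji}.\tag{3.1}$$

For $Z\subseteq R$, let $\mathcal L|_Z$ be the space of restrictions to $Z$, and let $\mathcal L^Z$ be the space of vectors supported on $Z$. Put $\kappa(Z)=\operatorname{rank}K[Z,\bar Z]$. Then
$$\kappa(Z)=\dim\mathcal L|_Z-|Z|,\qquad \kappa(\bar Z)=|Z|-\dim\mathcal L^Z.\tag{3.2}$$
In particular $\kappa$ is submodular, and it is unchanged if $t$ is specialized to a point where $P\neq0$.

**Definition 3.1.** The space $\mathcal L$ is *irreducible* if $\kappa(Z)\ge1$ for every nonempty proper subset $Z$. In this case $Z$ is *tight* if $\kappa(Z)=\kappa(\bar Z)=1$. A *cut* is a tight set with $|Z|,|\bar Z|\ge2$. We use the same terms for a square matrix, by means of the ranks of its off-diagonal blocks.

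**Theorem 3.2** (Loewy [L], Hartfiel and Loewy [HL]). *Let $A$ and $A'$ be square matrices over a field with equal corresponding principal minors. If $A$ is irreducible and has no cut, then $A'$ is diagonally similar to $A$ or to $A^T$.*

Let $\mathcal L^\perp$ be the orthogonal complement of $\mathcal L$ for the form $\sum_i(f_ig'_i-g_if'_i)$. Its matrix is $K^T$. Specializing $t$ gives the following version of the theorem.

**Corollary 3.3.** *Suppose that $\mathcal L$ is irreducible and has no cut, and that $P_{\mathcal L'}\doteq P_{\mathcal L}$. Then $\mathcal L'=\gamma\mathcal L$ or $\mathcal L'=\gamma\mathcal L^\perp$ for some function $\gamma:R\to\mathbb C^\times$.*

The next facts are standard; see [HL, CGGR].

**Lemma 3.4.** *Let $\mathcal L$ be irreducible.*

1. *For $i\ne j$ we have $K_{ij}\neq0$, and hence $\partial_i\partial_j\log P\ne0$.*
2. *Suppose that $X$ and $Y$ are tight, and that $X\cap Y$, $X\setminus Y$, $Y\setminus X$, and $\bar X\cap\bar Y$ are nonempty. Then $X\cap Y$ and $X\setminus Y$ are tight.*

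*Proof.* Let $Z=\{i\}\cup\{l:K_{il}\ne0\}$. For $j\notin Z$, differentiating $K_{ij}=0$ gives $K_{il}K_{lj}=0$. Thus $\kappa(Z)=0$, so $Z=R$. This proves (1).

The function $\kappa(Z)+\kappa(\bar Z)$ is submodular and is at least 2 on nonempty proper subsets. Applying submodularity to $X,Y$ and to $X,\bar Y$ gives (2). ∎

Now take $R=U_n$ and $t_\zeta=\sum_jy_j\zeta^j$. Attach to the sites the functions
$$v_{(i,0)}(\zeta)=(\zeta^i,0),\qquad v_{(i,1)}(\zeta)=(0,\zeta^i).$$
For an $n$-periodic set $S$ of sites, let $\mathcal L_S$ be the span of the $v_m$ with $m\in S$. Then $\mathcal L_S^\perp=\mathcal L_{S^*}$, and $\mathcal L_S$ is invariant under the substitutions $\zeta\mapsto\zeta_0\zeta$ for $\zeta_0\in U_n$.

The map $g-tf$ sends $v_{(a,1)}$ to $\zeta^a$ and $v_{(b,0)}$ to $-\sum_ay_{a-b}\zeta^a$. Hence $P_{\mathcal L_w}\doteq P_w$. If $k=|F\cap[0,n)|$, the Cauchy–Binet formula gives
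$$P_w=n^{-k}\sum_{I\subseteq U_n,\ |I|=k}\det(\zeta^{-a})_{a,\,\zeta\in I}\,\det(\zeta^{b})_{b,\,\zeta\in I}\prod_{\zeta\in I}t_\zeta .\tag{3.3}$$
Taking for $I$ a set of consecutive powers of a generator shows that $P_w\ne0$.

**Lemma 3.5.** *Let $w$ be a periodic word of period $n$.*

1. *If $\gamma\mathcal L_S=\mathcal L_{S'}$ with $\gamma$ nowhere zero, then $S'=S+j$ whenever $\zeta^j$ occurs in the Fourier expansion of $\gamma$.*
2. *Let $p\mid n$. Then $w$ meets exactly $p+\kappa(U_p)$ classes modulo $p$ and contains exactly $p-\kappa(\bar U_p)$ of them.*
3. *If $w$ is primitive, then $\mathcal L_w$ is irreducible.*
4. *If $w\sim w'$, then $w$ and $w'$ have the same least period $p$, and they are equivalent as words of period $p$.*

*Proof.* For (1), expanding $\gamma v_m$ gives $S+j\subseteq S'$, and the dimensions agree.

Part (2) follows from (3.2). Indeed, the restriction of $v_m$ to $U_p$ depends only on the class of $m$ modulo $p$. Also, a vector is supported on $U_p$ exactly when its Fourier coefficients are $p$-periodic.

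For (3), the sets with $\kappa=0$ are closed under union, intersection, and multiplication by elements of $U_n$. The smallest such set containing $1$ is therefore a subgroup $U_p$. Its complement is a union of cosets, so $\kappa(\bar U_p)=0$. By (2), $w$ has period $p$. Thus $p=n$, which gives irreducibility.

For (4), let $p$ be the least period of $w$. By (2), $\mathcal L_w$ is the direct sum of its restrictions to $U_p$ and $\bar U_p$. So $P_w$ is the period-$p$ polynomial of $w$, in the variables indexed by $U_p$, times a polynomial in the other variables. By (3) and Lemma 3.4, for $\zeta\neq1$ we have $\partial_1\partial_\zeta\log P_w\ne0$ exactly when $\zeta\in U_p$. Hence $P_w$ determines $p$, and it determines the first factor up to a scalar. ∎

Part (2) has the following consequence. If $w$ is primitive and $p$ is a proper divisor of $n$, then
$$U_p\text{ is tight}\iff w=\phi(u)\text{ for a pattern $\phi$ of period }p.\tag{3.4}$$
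In this case $B$ is the union of the classes modulo $p$ contained in $w$, and $\hat B$ is the union of those meeting $w$.

## 4. Compositions and cuts

In this section we compute $P_{\phi(u)}$. We then describe minimal tight sets and show that equivalent words share tight subgroups.

Let $\phi=(B,\alpha,\beta)$ have period $p$, and let $x=(x_\omega)_{\omega\in U_p}$. Attach the column $(-\omega^ix_\omega)_\omega$ to the site $(i,0)$ and the column $(\omega^i)_\omega$ to the site $(i,1)$. Let $Q_\alpha(x)$ be the determinant of the $p-1$ columns of $B$ followed by the column of $\alpha$. Define $Q_\beta(x)$ likewise.

Up to scalars, $Q_\alpha$ and $Q_\beta$ are the polynomials of the periodic words $B\cup(\alpha+p\mathbb Z)$ and $B\cup(\beta+p\mathbb Z)$. So they are nonzero and homogeneous. Put
$$H_\phi(z;x)=-z^{\operatorname{pos}(\alpha)-\operatorname{pos}(\beta)}\,Q_\alpha(x)/Q_\beta(x).$$
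This function is unchanged when $\phi$ is translated. Permuting the rows shows that for $\omega_0\in U_p$,
$$H_\phi\big(\omega_0z;(x_{\omega\omega_0})_\omega\big)=H_\phi(z;x).\tag{4.1}$$

**Lemma 4.1.**

1. *Scaling $x$ and cyclically shifting $x$ both multiply $Q_\alpha/Q_\beta$ by constants. Some such substitution multiplies it by a constant other than $1$.*
2. *For $Q=Q_\alpha$ or for $Q=Q_\beta$, we have $\partial_i\partial_j\log Q\ne0$ for all $i\neq j$.*
3. *$Q_\alpha$ and $Q_\beta$ are coprime.*

*Proof.* The first assertion of (1) follows from homogeneity and (4.1). If the marks have different second coordinates, then $Q_\alpha$ and $Q_\beta$ have different degrees, and we scale. Otherwise the positions of the marks differ modulo $p$, and we shift.

The rest is clear for $p=1$. Let $p\ge2$ and let $\omega$ generate $U_p$. For a word of period $p$ that is not primitive, the sum of $v_m(\omega)$ over its classes is zero. For our two words these sums differ by $v_\alpha(\omega)-v_\beta(\omega)\ne0$. So one of them is primitive, and (2) follows from Lemmas 3.4 and 3.5.

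The polynomial in (2) is irreducible and involves every variable. If it divided the other polynomial, the two would be proportional, contrary to (1). This proves (3). ∎

The next formula is a periodic analogue of the Sylvester–Bazin type identities in [MW, KY]. Let $n=pN$. For each $\eta\in U_N$ choose $z_\eta$ with $z_\eta^p=\eta$, taking $z_1=1$. Put
$$t^\eta=(t_{\omega z_\eta})_{\omega\in U_p},\qquad H_\eta=H_\phi(z_\eta;t^\eta).$$

**Proposition 4.2.** *There is a constant $c\ne0$ such that, for every periodic word $u$ of period $N$,*
$$P_{\phi(u)}(t)=\pm c\prod_{\eta\in U_N}Q_\beta(t^\eta)\cdot P_u\big((H_\eta)_{\eta\in U_N}\big).$$

*Proof.* The vectors of $\mathcal L_{\phi(u)}$ are the functions
$$\zeta\mapsto\sum_{m}c_m(\zeta^p)v_m(\zeta)+f_1(\zeta^p)v_\alpha(\zeta)+g_1(\zeta^p)v_\beta(\zeta).\tag{4.2}$$
Here $m$ runs over representatives of the classes of $B$, the $c_m$ are arbitrary functions on $U_N$, and $(f_1,g_1)\in\mathcal L_u$.

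Apply $g-tf$. On each coset $z_\eta U_p$, the images of the vectors coming from $B$ span a hyperplane. Take the determinant of these $p-1$ images together with the image of (4.2). Up to a nonzero constant independent of $u$, it equals
$$Q_\beta(t^\eta)\,\big(g_1(\eta)-H_\eta f_1(\eta)\big).\tag{4.3}$$
So the map is block triangular. The vectors from $B$ contribute the factors $Q_\beta(t^\eta)$, and the induced map on the quotients is $(f_1,g_1)\mapsto g_1-Hf_1$. ∎

**Corollary 4.3.** *Let $\phi'$ be a copy of $\phi$. Then $\phi(u)\sim\phi'(u')$ if and only if $u\sim u'$. Moreover, $P_u=\pm P_{u'}$ implies $P_{\phi(u)}=\pm P_{\phi'(u')}$.*

*Proof.* The $H_\eta$ are nonconstant functions of disjoint sets of variables, so they are algebraically independent. This settles the case $\phi'=\phi$. The general case follows by translating and using $\phi^*(u')=\phi(u'^*)^*$. ∎

Call $w=(F,G)$ *$p$-sparse* if each of $F,\bar G$ lies in a single residue class modulo $p$, or if each of $\bar F,G$ does. A $p$-sparse word has the form $\phi(u)$ with $\phi$ of period $p$.

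The next proof uses the method of atoms for vertex-transitive graphs [W].

**Lemma 4.4.** *Let $w$ be primitive of period $n$. Let $X$ be a tight set containing $1$, with $2\le|X|\le n/2$, that has no tight proper subset of size at least $2$. Then either $X$ is a subgroup, or $X=\{1,\zeta\}$ where $\zeta$ has order $p\ge3$ and $w$ is $p$-sparse.*

*Proof.* If $X$ is not a subgroup, then some set $Y=\zeta_0X\ne X$ meets $X$. By Lemma 3.4(2) and minimality, $X\cap Y$ and $X\setminus Y$ are singletons. Thus $X=\{1,\zeta\}$, where $\zeta$ has order $p\ge3$.

For $S\subseteq\mathbb Z$, let $r(S)$ be the smaller of 2 and the number of residues modulo $p$ that occur in $S$. This is the dimension of the span of the characters indexed by $S$, restricted to $X$. The subspace of their span that is supported on $X$ has dimension $2-r(\bar S)$. Hence (3.2) gives
$$2=\kappa(X)+\kappa(\bar X)=\big(r(F)+r(\bar F)-2\big)+\big(r(G)+r(\bar G)-2\big).$$
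All four sets are nonempty and $p\geq3$, so both summands equal 1. Therefore one of $F,\bar F$ lies in a single residue class, and so does one of $G,\bar G$. Since $F$ and $\bar G$ have the same density, $w$ is $p$-sparse. ∎

**Lemma 4.5.** *Let $w\sim w'$ be primitive of period $n$. If $U_p$ is tight for $w$, where $p\ge2$ and $n/p\ge3$, then $U_p$ is tight for $w'$.*

*Proof.* Let $K$ and $K'$ be the two matrices. For distinct indices put
$$e_{ij}=K'_{ij}/K_{ij},\qquad r_{ij}=K_{ji}/K_{ij},\qquad\chi(i,j,l)=r_{ij}r_{jl}r_{li}.$$
By (3.1), $r_{ij}$ involves neither $t_i$ nor $t_j$, and it involves a third variable $t_l$ exactly when $\chi(i,j,l)\neq1$.

The principal minors of order at most 3 determine $K_{ij}K_{ji}$. They also determine the sum and the product of $K_{ij}K_{jl}K_{li}$ and $K_{ji}K_{lj}K_{il}$. Hence
$$e_{ij}e_{ji}=1,\qquad e_{ij}e_{jl}e_{li}\in\{1,\chi(i,j,l)\}.\tag{4.4}$$

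Take distinct $i,i'\in U_p$ and distinct $j,l\notin U_p$. We must show that
$$\theta=\frac{e_{i'j}\,e_{il}}{e_{ij}\,e_{i'l}}
=\frac{e_{ii'}e_{i'j}e_{ji}}{e_{ii'}e_{i'l}e_{li}}
=\frac{e_{i'j}e_{jl}e_{li'}}{e_{ij}e_{jl}e_{li}}$$
equals 1, for then both off-diagonal blocks of $K'$ have rank one. There are at least two cosets outside $U_p$, so by transitivity we may assume that $j$ and $l$ lie in different cosets.

Suppose that $\theta\ne1$. Since $U_p$ is tight for $K$, we can put
$$a=\chi(i,i',j)=\chi(i,i',l),\qquad b=\chi(i,j,l)=\chi(i',j,l).$$
By (4.4), $\theta=a^{\pm1}=b^{\pm1}$. In particular $b\neq1$, so $r_{jl}$ involves $t_i$. Moreover,
$$r_{jl}=(r_{ii'}r_{i'j}r_{ji})^{\pm1}/(r_{ij}r_{li})$$
is a product of functions each of which omits $t_i$ or $t_{i'}$. Therefore:

($*$) No irreducible factor of the numerator or denominator of $r_{jl}$ involves both $t_i$ and $t_{i'}$.

We now compute $r_{jl}$ in another way. Write $w=\phi(u)$ as in (3.4). Let $\eta=j^p$ and $\eta'=l^p$, and let $K^u$ be the matrix of $u$ evaluated at $(H_\eta)$.

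Consider the vector (4.2) for which $g-tf$ is the indicator function of $l$. By (4.3), $g_1-Hf_1$ is supported at $\eta'$, where its value depends only on $t^{\eta'}$. On the coset of $j$ we have $g-tf=0$. So there the vector is $f_1(\eta)$ times a vector depending only on $t^\eta$. It follows that $K_{jl}/K^u_{\eta\eta'}$ depends only on $t^\eta$ and $t^{\eta'}$. The same holds with $j$ and $l$ interchanged.

By Cramer's rule, $P_uK^u_{\eta\eta'}$ is a homogeneous polynomial in the $H$'s of degree at most one in each. Also $H_1=-Q_\alpha(t^1)/Q_\beta(t^1)$. Up to a factor not involving $t^1$, we therefore have
$$r_{jl}=\frac{c_1Q_\alpha(t^1)+c_2Q_\beta(t^1)}{c_3Q_\alpha(t^1)+c_4Q_\beta(t^1)},$$
where $c_1,\dots,c_4$ are polynomials in the other $H$'s. By homogeneity, each of the ratios $(c_1:c_2)$ and $(c_3:c_4)$ is $(1:0)$, $(0:1)$, or nonconstant. The two ratios differ because $r_{jl}$ involves $t_i$. By Lemma 4.1(3), the numerator and denominator are coprime as polynomials in $t^1$.

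Put $\Delta(Q)=Q\,\partial_i\partial_{i'}Q-\partial_iQ\,\partial_{i'}Q$. By ($*$), $\Delta$ vanishes on both the numerator and the denominator. On the other hand, $\Delta(cQ_\alpha+c'Q_\beta)$ is a quadratic form in $(c,c')$ over $\mathbb C[t^1]$. By Lemma 4.1(2), it does not vanish at both $(1:0)$ and $(0:1)$. Being nonzero, it also cannot vanish at a nonconstant function of the other variables. This is a contradiction. ∎

## 5. The classification

In this section we prove Theorems 1.2 and 1.3. We first show how the applications follow from the classification.

*Proof of Theorem 1.3.* Specializing $q=(-1)^{k-1}$ identifies $QH^*(\mathrm{Gr}(k,n))\otimes\mathbb C$ with the algebra of functions on the $k$-subsets $I$ of $U_n$, where $\sigma_\lambda$ becomes $s_\lambda(I)$; see [Ri]. By (3.3) and the bialternant formula,
$$P_{w(\lambda,\mu)}=\pm\sum_Ic_I\,s_\lambda(I)s_\mu(I)\prod_{\zeta\in I}t_\zeta,$$
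with constants $c_I\ne0$ that do not depend on $\lambda$ and $\mu$.

Thus $P_{w(\lambda,\mu)}=\pm P_{w(\nu,\rho)}$ exactly when the specialized products agree up to sign. Quantum products are homogeneous and have nonnegative coefficients. So this holds exactly when the products agree up to a power of $q$, and (a) follows from Theorem 1.2.

For (b) we use the quantum Kostka formula [BCF, P]. It says that the coefficient of $x_1^{a_1}x_2^{a_2}\cdots$ in $s_{\lambda/d/\mu}$ is the coefficient of $q^d\sigma_\lambda$ in $\sigma_\mu*\sigma_{a_1}*\sigma_{a_2}*\cdots$, where $\sigma_a=0$ for $a>n-k$.

The classes $\sigma_1,\dots,\sigma_{n-k}$ generate the whole ring, including $q$. So knowing $s_{\lambda/d/\mu}$ is the same as knowing the functional $\xi\mapsto[q^d\sigma_\lambda](\sigma_\mu*\xi)$ in degree $m$. Since $m\ge k(n-k)$, this degree has a basis element $q^j\sigma_\tau$ for every $\tau$ with $|\tau|\equiv m\pmod n$. By the symmetry of Gromov–Witten invariants, the value on $q^j\sigma_\tau$ is the coefficient of $\sigma_{\tau^\vee}$ in $\sigma_\mu*\sigma_{\lambda^\vee}$ at $q=1$. All other coefficients of this product vanish for degree reasons. Now apply (a). ∎

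The following proposition is the inductive step for Theorem 1.2.

**Proposition 5.1.** *Let $w\sim w'$ be primitive of period $n$.*

*(a) If $w'$ is not a copy of $w$, then some subgroup $U_d$ with $1<d<n$ is tight for both words.*

*(b) Suppose that $U_d$ is tight for both words, where $1<d<n$. Then there is a pattern $\phi$, depending only on $w$ and $d$, whose period $p\ge2$ divides $d$, such that*
$$w=\phi(u),\qquad w'=\phi'(u'),\qquad u\sim u',$$
*for some copy $\phi'$ of $\phi$.*

*Proof.* Interchanging $F$ and $G$ replaces $P_w(t)$ by a multiple of $P_w(1/t)\prod_\zeta t_\zeta$, so it preserves $\sim$. Let $k$ be the common degree of $P_w$ and $P_{w'}$.

(a) If $k=1$, then $P_w=y_{a-b}$ determines $w$ up to translation. By interchanging $F$ and $G$, the same holds for $k=n-1$. If either word has no cut, then $w'$ is a copy of $w$ by Corollary 3.3 and Lemma 3.5(1).

In the remaining case neither word is $n$-sparse. By Lemma 4.4 and (3.4), each word has a tight nontrivial proper subgroup. If both subgroups have index 2, they coincide. Otherwise apply Lemma 4.5.

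(b) Choose $X\subseteq U_d$ minimal among the sets of size at least 2 that are tight for $w$. We may assume that $1\in X$. Let $U_p$ be the subgroup generated by $X$. It is tight for $w$ by Lemma 4.4 and (3.4). It is also tight for $w'$, by hypothesis if $p=d$ and by Lemma 4.5 otherwise.

Write $w=\phi(u)$ and $w'=\psi(u'')$ with patterns of period $p$. By Corollary 4.3, it is enough to show that $(B_\psi,\hat B_\psi)$ is the pair belonging to a copy of $\phi$. There are two cases.

**Case 1:** $X\ne U_p$. Then $w$ is $p$-sparse. After interchanging $F$ and $G$ if necessary, we have $F\subseteq b+p\mathbb Z$ and $\bar G\subseteq a+p\mathbb Z$. Since $w$ is primitive, $k<n/p$.

Write $w'=(F',G')$. Neither $F'$ nor $\bar G'$ can contain a whole residue class modulo $p$. So the $p-1$ classes contained in $w'$ have second coordinate 1, and the $p-1$ classes disjoint from $w'$ have second coordinate 0. Hence $F'\subseteq b'+p\mathbb Z$ and $\bar G'\subseteq a'+p\mathbb Z$ for some $a',b'$.

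Now $P_w$ involves only variables $y_j$ with $j\equiv a-b\pmod p$, and similarly for $P_{w'}$. Therefore $a-b\equiv a'-b'$, and $(B_\psi,\hat B_\psi)$ is a translate of $(B_\phi,\hat B_\phi)$.

**Case 2:** $X=U_p$. By Proposition 4.2,
$$P_w=Q_\alpha(t^1)Y+Q_\beta(t^1)Y'$$
for polynomials $Y,Y'$ in the other variables. These are linearly independent by Lemma 3.4(1). Thus $P_w$ determines the span of $Q_\alpha$ and $Q_\beta$, and this span is the same for $\phi$ and $\psi$.

Regard $\mathcal L_B\subset\mathcal L_{\hat B}$ as spaces of functions on $U_p$. For a surjection $\pi:\mathcal L_{\hat B}\to\mathbb C^2$ with kernel $\mathcal L_B$, let
$$\mathcal M_\phi=\{(v,\pi v):v\in\mathcal L_{\hat B}\}.$$
This is a $(p+1)$-dimensional space of pairs of functions on $U_p\cup\{\infty\}$. Its polynomial is $Q+t_\infty Q'$, and $(Q,Q')$ runs over all bases of the span of $Q_\alpha,Q_\beta$ as $\pi$ varies. So we can choose the two surjections to make $P_{\mathcal M_\phi}\doteq P_{\mathcal M_\psi}$.

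Both $\mathcal M_\phi$ and $\mathcal L_w$ restrict to $\mathcal L_{\hat B}$ on $U_p$. In both, the vectors supported on $U_p$ form $\mathcal L_B$. By (3.2), they have the same values of $\kappa(Z)$ and $\kappa(\bar Z)$ for all $Z\subseteq U_p$. Therefore $\mathcal M_\phi$ is irreducible, and it has no cut by the minimality of $X$.

Corollary 3.3 now gives $\mathcal M_\psi=\gamma\mathcal M_\phi$ or $\mathcal M_\psi=\gamma\mathcal M_\phi^\perp$. Passing to the vectors supported on $U_p$ and to the restrictions to $U_p$, we get
$$(\mathcal L_{B_\psi},\mathcal L_{\hat B_\psi})=(\gamma\mathcal L_B,\gamma\mathcal L_{\hat B})
\quad\text{or}\quad(\gamma\mathcal L_{\hat B^*},\gamma\mathcal L_{B^*}).$$
Lemma 3.5(1), with the same $j$ for both spaces, completes the proof. ∎

*Proof of Theorem 1.2.* Corollary 4.3 gives (3)⇒(2), and (2)⇒(1) is clear.

For (1)⇒(3) and for the count, Lemma 3.5(4) lets us assume that $w$ is primitive. If $w'$ is a copy of $w$, take $r=0$. Otherwise apply Proposition 5.1 and induct on $n$.

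We now show by induction that the class $[w]$ of a primitive word has $2^an$ elements for some $a\geq0$. This is clear if $[w]$ consists of copies of $w$.

Otherwise $w$ has a tight nontrivial proper subgroup, and we let $U_d$ be the smallest one. It is tight for every word in $[w]$. This follows from Lemma 4.5 if $n/d\ge3$, and from Proposition 5.1(a) if $n/d=2$. By Proposition 5.1(b) and Corollary 4.3, $[w]$ is the union of the sets $\phi'([u])$ over all copies $\phi'$ of one pattern $\phi$.

Two of these sets are equal if the pairs $(B,\hat B)$ agree. Otherwise they are disjoint, since a primitive word determines its pair. Because $B$ has least period $p$, there are $p$ or $2p$ different pairs. Finally $u$ is primitive of period $n/p$, so the claim follows. ∎

## 6. A converse of the McNamara–van Willigenburg theorem

In this section we prove Theorem 1.4. We first describe compositions of ordinary skew shapes.

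A *finite word* on an interval of $n$ integers is a set of $n$ sites over that interval such that, for every $i$, at least $i$ of them lie in the first $i$ positions. The excess over $i$ is the $i$th *height*.

A skew shape $\lambda/\mu$ in the $k\times(n-k)$ rectangle corresponds to the finite word on $[-k,n-k)$ with $F=C_k(\mu)$ and $\bar G=C_k(\lambda)$. Up to translation, every finite word arises in this way. The heights are the lengths of the diagonals, and the Jacobi–Trudi formula reads
$$s_{\lambda/\mu}=\det(h_{a-b})_{a\in\bar G,\ b\in F}.$$
For a connected shape we use its smallest rectangle, so that only the last height is zero. If such a shape has $M$ diagonals, its Schur function involves $h_M$ and no later $h_j$. *Reflecting* a shape means interchanging $F$ and $G$.

**Definition 6.1.** A pattern $\phi=(B,\alpha,\beta)$ of period $p$ is *planar* if there is an interval $J$ of $p$ integers, containing the positions of both marks, over which $B\cup\{\alpha\}$ and $B\cup\{\beta\}$ are finite words. For a finite word $u$ on $[0,N)$, we then write $\phi(u)$ for the part of $B\cup\iota_\phi(u)$ over the blocks $J,J+p,\dots,J+(N-1)p$.

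At the ends of the blocks, $\phi(u)$ has the same heights as $u$. Inside a block the height is at least the smaller of the two end heights. So $\phi(u)$ is a finite word, and products of planar patterns are planar. Copies of planar patterns are also planar.

Now let $u$ be the word of a connected shape $D$ with $m$ diagonals. The first block of $\phi(u)$ contains both marks and the last block contains neither. So the heights are positive from position $\operatorname{pos}(\alpha)$ through $\operatorname{pos}(\alpha)+mp-1$. We define $D\circ\phi$ to be the connected component containing these diagonals.

The shape $D\circ\phi$ has $mp+e$ diagonals, where $e\ge0$ depends only on $\phi$. The other components lie in the first or last block and do not depend on $D$. A different choice of $J$ only moves a finite word from one end to the other, so it does not change $D\circ\phi$. Interchanging the marks and reflecting $D$ does not change it either. We have
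$$D\circ(\phi\psi)=(D\circ\psi)\circ\phi,\qquad (D\circ\phi)^*=D^*\circ\phi^*.\tag{6.1}$$

Let $H(z)=\sum_jh_jz^j$, $\mathbb F=\mathbb C(h_1,h_2,\dots)$, and $\mathbb F_0=\mathbb C(h_1,\dots,h_{p-1})$. The next lemma is a version of the main identity of [MW].

**Lemma 6.2.** *Let $\phi$ be planar of period $p$. After the substitution $x_\omega=H(\omega z)$, we have $H_\phi=\sum_{r\ge0}\mathsf h_rz^{pr}$ with $\mathsf h_0\in\mathbb F_0^\times$. If $D$ is connected with word $(F,G)$, then*
$$s_{D\circ\phi}=\pm c\,\det(\mathsf h_{a-b})_{a\in\bar G,\ b\in F},$$
*where $c\in\mathbb F_0^\times$ depends only on $\phi$ and the number of diagonals of $D$. Consequently, $s_{D\circ\phi}=s_{D'\circ\phi}$ if and only if $s_D=s_{D'}$.*

*Proof.* We may take $J=[0,p)$. Put $E_{(i,0)}=-z^iH(z)$ and $E_{(i,1)}=z^i$. Up to sign, the Schur function of a finite word on $[0,n)$ is the determinant of its vectors $E_m$ modulo $z^n$.

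Since $B\cup\{\beta\}$ is a finite word over $J$, its vectors form a basis of $\mathbb F[[z]]$ over $\mathbb F[[z^p]]$. Modulo the span of the vectors of $B$, we therefore have $E_\alpha\equiv-\mathsf H\,E_\beta$ for some $\mathsf H\in\mathbb F[[z^p]]$. Replacing $z$ by $\omega z$ and using Cramer's rule shows that $\mathsf H=H_\phi$. Its constant term is, up to sign, the ratio of the Schur functions of the two words in Definition 6.1.

Working modulo the vectors of $B$, as in Proposition 4.2, gives the determinant formula. The constant $c$ collects a power of the Schur function of $B\cup\{\beta\}$ and the Schur functions of the discarded components.

Taking $D$ to be a row shows that for $r\ge1$ the last variable in $\mathsf h_r$ is $h_{rp+e}$. So $\mathsf h_1,\mathsf h_2,\dots$ are algebraically independent over $\mathbb F_0$. The last assertion follows, since the Schur function of a connected shape determines its numbers of rows and diagonals, and proportional skew Schur functions are equal. ∎

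**Lemma 6.3.** *Let $\phi$ and $\psi$ be planar patterns of period $p$ such that $\phi(u)\sim\psi(u)$ for all periodic words $u$. Then $\phi=\phi_1\cdots\phi_r$ and $\psi=\phi'_1\cdots\phi'_r$, where each $\phi_i$ is planar and $\phi'_i$ is a copy of $\phi_i$.*

*Proof.* We first claim that any pattern becomes planar for exactly one choice of $\beta$ within its class. By the cycle lemma, there is an interval $J$ containing $\operatorname{pos}(\alpha)$ in which $B$ has at least $i$ sites in the first $i$ positions, for all $i<p$. Moving $\beta$ into $J$ gives a planar pattern. Any further move multiplies $H_\phi$ by a nontrivial power of $z$, so uniqueness follows from Lemma 6.2.

We now induct on $p$. A planar pattern of period 1 acts as a translation, possibly combined with the interchange of $F$ and $G$. The word $u=(\mathbb Z,\emptyset)$ distinguishes the two kinds, which settles $p=1$.

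Let $p\ge2$ and choose a primitive word $u$ of period 3. Any period of $\phi(u)$ preserves $B_\phi$ and is therefore divisible by $p$. So $\phi(u)$ is primitive, and likewise $\psi(u)$. Proposition 5.1(b), with $d=p$, gives a pattern $\phi_1$ of period at least 2 and a copy $\phi_1'$ whose images contain $\phi(u)$ and $\psi(u)$, respectively. By the claim we may take $\phi_1$ to be planar.

Since $B_{\phi_1}\subseteq B_\phi\subset\hat B_\phi\subseteq\hat B_{\phi_1}$, we can write $\phi=\phi_1\tilde\phi$. Similarly $\psi=\phi'_1\tilde\psi$. Moving the second mark of $\tilde\phi$ so that it becomes planar makes $\phi_1\tilde\phi$ planar. By uniqueness no move is needed, so $\tilde\phi$ is planar. The same holds for $\tilde\psi$. By Corollary 4.3, the induction hypothesis applies to $\tilde\phi$ and $\tilde\psi$. ∎

*Proof of Theorem 1.4.* The "if" part follows from Lemma 6.2 and (6.1). For the converse, let $s=s_{D\circ\phi}=s_{D'\circ\psi}$. Its last variable is $h_M$ for some $M\ge4p^2$. We use primes for quantities belonging to $\psi$.

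Let $\Phi(z)$ be the Laurent series obtained from $\partial H_\phi/\partial x_1$ by the substitution $x_\omega=H(\omega z)$. By (4.1), the same substitution turns $\partial H_\phi/\partial x_\omega$ into $\Phi(\omega z)$. Hence
$$\frac{\partial\mathsf h_r}{\partial h_j}=[z^{pr}]\sum_{\omega\in U_p}(\omega z)^j\Phi(\omega z)=p\,[z^{pr-j}]\Phi(z).$$
By Lemma 6.2 and the chain rule, there is a polynomial $T$ over $\mathbb F$ such that
$$\Psi(z):=\sum_{j=p}^M\frac{\partial s}{\partial h_j}z^{M-j}\equiv z^M\,T(z^{-p})\,\Phi(z)\pmod{z^{M-p+1}}.$$
The same holds for $\psi$, and $\Psi(0)\ne0$. Computing $\Psi(\omega z)/\Psi(z)$ in both ways gives
$$\Phi(\omega z)/\Phi(z)\equiv\Phi'(\omega z)/\Phi'(z)\pmod{z^{M-p+1}}.\tag{6.2}$$

The left side of (6.2) is $W_\omega/W_1$, where $W_\omega=Q_\beta\,\partial_\omega Q_\alpha-Q_\alpha\,\partial_\omega Q_\beta$. So the polynomial $W_\omega W'_1-W_1W'_\omega$ vanishes modulo $z^{M-p+1}$ after the substitution. This polynomial is homogeneous of degree less than $4p$ in $x$.

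Set $h_j=0$ for $j\ge p$. The result has degree at most $4p(p-1)\le M-p$ in $z$, so it is zero. At $z=1$, the points $x_\omega=1+\sum_{0<j<p}h_j\omega^j$ fill an affine hyperplane that misses the origin. By homogeneity, $W_\omega W'_1=W_1W'_\omega$ identically.

Thus $R=Q_\alpha/Q_\beta$ and $R'=Q'_\alpha/Q'_\beta$ have parallel gradients. By Lemma 4.1(1), both depend on $x_1$, so both have degree exactly one in $x_1$. Use $R$ and the $x_\omega$ with $\omega\neq1$ as coordinates. Then $R'$ depends only on $R$, and it is a Möbius function of $R$.

By Lemma 4.1(1), this Möbius function conjugates a nontrivial multiplication to a multiplication. It therefore preserves $\{0,\infty\}$. After interchanging the marks of $\psi$ and reflecting $D'$ if necessary, we have $R'\doteq R$. Coprimality gives $Q'_\beta\doteq Q_\beta$.

Both $H_\phi$ and $H_\psi$ have nonzero constant terms in Lemma 6.2, so $H_\psi\doteq H_\phi$. Since every $P_u$ is homogeneous, Proposition 4.2 gives $\phi(u)\sim\psi(u)$ for all $u$. Lemma 6.3 now provides the factorizations. The "if" part then gives $s_{D'\circ\phi}=s_{D'\circ\psi}=s_{D\circ\phi}$, and Lemma 6.2 gives $s_D=s_{D'}$. ∎

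**Remark 6.4.** Every connected shape $E$ has the form $(1)\circ\phi$. To see this, take the interior of its word as $B$ and the two sites at its first position as marks. By Theorem 1.4, the necessity part of the planar conjecture, in our formulation, is therefore equivalent to the following statement, which we have not proved.

If $E$ and $E'$ are connected and $s_E=s_{E'}$, then $E=(1)\circ\phi$ and $E'=(1)\circ\psi$ for planar patterns of a common period $p$ such that $s_{(4p)\circ\phi}=s_{(4p)\circ\psi}$.
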